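\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\adr}{\mathrm{ad}_r}
\newcommand{\Bc}{{\check{B}}}
\newcommand{\Tc}{{\check{T}}}
\newcommand{\Tt}{{T'_\Theta}}
\newcommand{\pt}{{\pi_\Theta}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\thetatil}{\tilde{\theta}}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\ $\blacksquare$\par\medskip}

\title{Central Elements, the Reflection Equation, and Invariants of Quantum Symmetric Pairs}
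\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Kolb proved that central elements of G.~Letzter's quantum symmetric pair coideal
subalgebras yield solutions of the reflection equation. For two classes of symmetric pairs
he also proved that the coideal built from such an element has the same invariant vectors
as Letzter's algebra.

We give a short proof of these results, based on the antitriangular shape of the solution.
The argument has no case distinctions. It applies to every irreducible symmetric pair and
every nonscalar central element, and so it also proves the two conjectures in Kolb's paper.
\end{abstract}

\section{Introduction}
The reflection equation, which goes back to I.~V.~Cherednik \cite{Che84}, is the
counterpart of the Yang-Baxter equation for systems with a boundary. Its constant solutions
underlie the first quantizations of compact symmetric spaces.

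Let $\gfrak^\theta$ be the fixed Lie subalgebra of an involution $\theta$ of a complex
semisimple Lie algebra $\gfrak$, and let $U$ be the simply connected quantized enveloping
algebra of $\gfrak$. For the classical types, M.~Noumi, T.~Sugitani, and M.~Dijkhuizen
turned explicit solutions of the reflection equation into coideals of $U$ which play the
role of $\gfrak^\theta$ \cite{Nou96}, \cite{NS95}, \cite{Dij96}. G.~Letzter constructed
left coideal subalgebras $\Bc\subseteq U$ quantizing $U(\gfrak^\theta)$ for all types,
starting instead from generators \cite{Let02}.

To pass from the second construction to the first, S.~Kolb \cite{Kol08} takes a central
element $C\in\Bc$ and the left coideal $L\subseteq\Bc$ which it generates. Two questions
arise.
\begin{itemize}
\item[1)] Does $L$ come from a solution of the reflection equation?
\item[2)] Is every $L$-invariant vector of a finite dimensional type one $U$-module
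invariant under all of $\Bc$?
\end{itemize}
The main results of \cite{Kol08} are a positive answer to 1), and a positive answer to 2)
for the pair $FII$ with its lowest nontrivial central element and for the pairs whose
Satake diagram has no black nodes. The general case of 2) is stated there as
Conjectures~1 and~2.

Later work has concentrated on 1). Kolb and J.~Stokman generalized and streamlined that
argument \cite[Section 5]{KSt09}. Solutions can now also be obtained from the universal
K-matrix \cite{BW18}, \cite{BK19}, which in turn produces the center of $\Bc$ \cite{Kol20}.
As for 2), the classical types with a particular choice of $C$ are covered by \cite{NS95}
together with \cite[Theorem 7.7]{Let02}. The closest later result known to us is due to
K.~De Commer and M.~Matassa \cite{DCM20}. For real $q$ and $\ast$-invariant coideals they
show that the algebra obtained from the universal K-matrix in all representations together
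has the same completion as Letzter's algebra. Question 2) concerns a single finite
dimensional coideal, and we know of no earlier proof in general.

Here we answer 1) in Theorem \ref{thmA}, and we answer 2) in Theorem \ref{thmB} for all
irreducible pairs and all nonscalar $C$. The proof of Theorem \ref{thmA} is Kolb's idea in
matrix form. The simplification lies in Theorem \ref{thmB}. The proofs in
\cite[Sections 4, 5]{Kol08} locate the generators of $\Bc$ inside $L$ one at a time, by
computing components of the coproduct of $C$ and by inductions along the Dynkin diagram.
We only locate some group-like elements in $L$. They come from the corners of the solution
matrix, which is antitriangular. If a generator of $\Bc$ moved an $L$-invariant vector,
then the centrality of $C$ would force one of these elements to act on a nonzero vector
with two different eigenvalues.

The argument uses no classification, specialization, $\ast$-structure, or universal
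K-matrix, and it does not rely on any result of \cite{Kol08}.

Section \ref{QG} collects standard material on the $R$-matrix and $l$-functionals.
In Section \ref{Refl} we derive the reflection equation, recall the definition of $\Bc$,
and state Theorem \ref{thmB}. Section \ref{Proof} contains its proof.

\section{Quantum groups}\label{QG}
\subsection{Notations}
We keep the conventions of \cite{Kol08}. Let $\pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple
roots of $\gfrak$, let $P\supset P^+$ be the integral and the dominant integral weights,
and let $w_0$ be the longest element of the Weyl group $W$. The Killing form gives an inner
product $(\cdot,\cdot)$ on $\RR\pi$. We write $\beta\le\gamma$ if $\gamma-\beta\in\N_0\pi$.

The Hopf algebra $U$ is defined over $\F={\mathbb C}(q^{1/N})$, with $q$ an indeterminate
and $N$ large enough. Its generators are $x_i$, $y_i$ of weights $\alpha_i$, $-\alpha_i$,
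and the group-like elements $\tau(\lambda)$, $\lambda\in P$, which form a group $\Tc$.
With $t_i=\tau(\alpha_i)$, the coproduct $\Delta$ and the antipode $\sigma$ satisfy
\[
 \Delta x_i=x_i\ot1+t_i\ot x_i,\qquad
 \Delta(y_it_i)=y_it_i\ot1+t_i\ot y_it_i,\qquad \sigma(y_i)=-y_it_i .
\]
The counit is $\vep$, and the right adjoint action is
$(\adr u)a=\sigma(u_{(1)})au_{(2)}$. The $x_i$ generate $U^+$ and the $y_i$ generate $U^-$.

All $U$-modules are finite dimensional and of type one. We write $V(\mu)$ for the simple
module of highest weight $\mu\in P^+$, and $1_\beta$ for the projection of a module onto
its weight space of weight $\beta$. For $A\subseteq U$ and a module $V$ put
$V^A=\{v\in V\mid av=\vep(a)v\text{ for all }a\in A\}$.

The left coideal generated by $C\in U$ is $L(C)=\{(f\ot\id)\Delta C\mid f\in U^\ast\}$.
Thus
\begin{equation}\label{inv}
 v\in V^{L(C)}\quad\Longleftrightarrow\quad
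 \Delta(C)(1\ot v)=C\ot v\ \text{ in } U\ot V .
\end{equation}

\subsection{The universal $R$-matrix}
We use the following facts \cite[Chapter 7]{Jan96}, \cite[Chapters 8, 10]{KS97}. There are
bases $(e_k)$ of $U^+$ and $(f_k)$ of $U^-$, where $e_k$ has weight $\eta_k$, $f_k$ has
weight $-\eta_k$, and $e_0=f_0=1$, such that
\begin{equation}\label{R}
 \cR=\sum_{k,\beta}e_k1_\beta\ot f_k\tau(-\beta)
    =\sum_{k,\beta}e_k\tau(-\beta)\ot f_k1_\beta
\end{equation}
satisfies
\begin{gather*}
 \cR\Delta(u)=\Delta^{\rm op}(u)\cR,\qquad
 (\Delta\ot\id)\cR=\cR_{13}\cR_{23},\qquad (\id\ot\Delta)\cR=\cR_{13}\cR_{12},\\
 (\sigma\ot\id)\cR=(\id\ot\sigma^{-1})\cR=\cR^{-1},\qquad
 \tilde\cR:=(\id\ot\sigma)\cR=(\sigma^{-1}\ot\id)\cR .
\end{gather*}
Once one leg acts on a module, (\ref{R}) is a finite sum whose other leg lies in $U$, and
the identities are to be read in this sense. We write $\cR=r\ot r'=s\ot s'$ for two copies
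of $\cR$, with summation understood.

\subsection{$l$-functionals}
Put $Q=\cR_{12}\cR_{21}$. For $J\in\End\,V(\mu)$ define
\[
 l(J)=(\tr\ot\id)\big((J\ot1)Q\big)\in U,\qquad
 K(J)=r'Js\ot s'r\in\End\,V(\mu)\ot U .
\]
In terms of the matrix coefficients $c^i_j$ of $V(\mu)$ and the usual $l$-functionals,
$l(J)=\sum_{i,j}J^j_i\,l(c^i_j)$, and the $(a,b)$-entry of $K(J)$ is
$\sum_{i,j}\sigma(l^-(c^i_b))J^j_i\,l^+(c^a_j)$. So the entries of $K(J)$ span the coideal
of Noumi-Sugitani-Dijkhuizen type attached to $J$ in \cite{Kol08}.

The next lemma is well known, see \cite{Dri90}, \cite{Cal93}, \cite{Bau98},
\cite[10.1.3]{KS97}. We include the proof for completeness.

\begin{lemma}\label{lfun}
i) The map $l:\bigoplus_{\mu\in P^+}\End\,V(\mu)\to U$ is injective.

ii) $(\adr u)\,l(J)=l(\sigma(u_{(2)})Ju_{(1)})$ for all $u\in U$.

iii) $\Delta\, l(J)=(l\ot\id)K(J)$.

iv) $(\adr U)\tau(-2w_0\mu)\subseteq l(\End\,V(\mu))$.
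\end{lemma}
\begin{pf}
By (\ref{R}),
\begin{equation}\label{lexp}
 l(J)=\sum_{k,m,\beta}\tr(Je_k1_\beta f_m)\;
      f_k\tau(-\beta)e_m\tau(-\beta-\eta_m).
\end{equation}
The elements of $U$ on the right are linearly independent by the triangular decomposition.
Hence $l(J)=0$ implies $\tr(Ju)=0$ for all $u\in U$, and then $J=0$ by the density theorem.
This proves i).

Since $Q$ commutes with $\Delta^{\rm op}(U)$ and
$1\ot u=\Delta^{\rm op}(u_{(1)})(\sigma(u_{(2)})\ot1)$, we have
\[
 (1\ot\sigma(u_{(1)}))\,Q\,(1\ot u_{(2)})=(u_{(1)}\ot1)\,Q\,(\sigma(u_{(2)})\ot1).
\]
This and the cyclicity of the trace give ii). In the same way iii) follows from
$(\id\ot\Delta)Q=\cR_{13}Q_{12}\cR_{31}$. Finally, (\ref{lexp}) shows that $l$ maps the
projection $1_{w_0\mu}\in\End\,V(\mu)$ to $\tau(-2w_0\mu)$, so ii) implies iv).
\end{pf}

\section{The reflection equation and quantum symmetric pairs}\label{Refl}
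\subsection{From central elements to the reflection equation}
Let $R$ and $\tilde R$ be the actions of $\cR$ and $\tilde\cR$ on $V(\mu)\ot V(\mu)$, and
write $J_1=J\ot1$ and $J_2=1\ot J$.

\begin{theorem}\label{thmA}
Let $B\subseteq U$ be a left coideal subalgebra and let $C=\sum_\mu l(J_\mu)$, with
$J_\mu\in\End\,V(\mu)$, be central in $B$. Then $L(C)\subseteq B$ is spanned by the
entries of the matrices $K(J_\mu)$. Each $J=J_\mu$ satisfies
\begin{equation}\label{int}
 \sigma(b)J=J\sigma^{-1}(b)\qquad\text{for all }b\in B
\end{equation}
and the reflection equation
\begin{equation}\label{RE}
 J_1\tilde RJ_2R=R_{21}J_2\tilde R_{21}J_1 .
\end{equation}
\end{theorem}
\begin{pf}
The first claim follows from Lemma \ref{lfun} i) and iii). Let $b\in B$. As
$\Delta b\in U\ot B$, we have $(\adr b)C=\sigma(b_{(1)})b_{(2)}C=\vep(b)C$. By
Lemma \ref{lfun} i) and ii) this means $\sigma(b_{(2)})Jb_{(1)}=\vep(b)J$. Using
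$\Delta b\in U\ot B$ once more,
\[
 \sigma(b)J=\sigma(b_{(3)})Jb_{(2)}\,\sigma^{-1}(b_{(1)})=J\sigma^{-1}(b).
\]
Now apply (\ref{int}) to the entries of $K(J)$. On $V(\mu)\ot V(\mu)$ we have
\[
 (\id\ot\sigma)K(J)=R_{21}^{-1}J_1\tilde R,\qquad
 (\id\ot\sigma^{-1})K(J)=\tilde R_{21}J_1R^{-1}.
\]
Hence $R_{21}^{-1}J_1\tilde RJ_2=J_2\tilde R_{21}J_1R^{-1}$, which is (\ref{RE}).
\end{pf}

By Lemma \ref{lfun} iv), the theorem applies to every central element of $B$ in
$(\adr U)\tau(-2w_0\mu)$. This case is \cite[Proposition 3]{Kol08}.

\subsection{Letzter's coideal subalgebras}\label{qsp}
The facts in this subsection are from \cite[Section 7]{Let02}; see also
\cite[Sections 1.4, 1.5]{KL08}. Take $\theta$ maximally split, let $\Theta$ be the induced
involution of the root system, and put
$\pt=\{\alpha_j\in\pi\mid\Theta\alpha_j=\alpha_j\}$. There is a permutation $p$ of the
indices of $\pi\setminus\pt$ with $\Theta\alpha_i\in-\alpha_{p(i)}+\Z\pt$.

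Let $\cM$ be generated by the $x_j,y_j,t_j^{\pm1}$ with $\alpha_j\in\pt$, let
$\Tt=\{\tau(\lambda)\in\Tc\mid\Theta\lambda=\lambda\}$, and let $\cH$ be the Hopf subalgebra
generated by $\cM$ and $\Tt$. The left coideal subalgebra $\Bc$ is generated by $\cH$ and
elements
\begin{equation}\label{Bi}
 B_i=y_it_i+d_i\,\thetatil(y_i)t_i+s_it_i,\qquad\alpha_i\in\pi\setminus\pt .
\end{equation}
Here $\thetatil(y_i)$ is a nonzero vector of weight $-\Theta\alpha_i$ in the simple
$\cM$-module $(\adr\cM)(t_{p(i)}^{-1}x_{p(i)})$. We allow all of Letzter's parameters
$d_i,s_i\in\F$. They satisfy $d_i\ne0$, and $s_i=0$ unless $\Theta\alpha_i=-\alpha_i$.
The coproduct of these generators has the form
\begin{equation}\label{DBi}
 \Delta B_i\in t_i\ot B_i+U\ot\cH .
\end{equation}
Put $B_j=y_jt_j$ for $\alpha_j\in\pt$. Choose words $I$ in the indices such that the
corresponding monomials $(yt)_I$ form a basis of the algebra generated by all $y_it_i$.
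Then $\Bc=\bigoplus_IB_I\,(\cM\cap U^+)\,\Tt$.

Let $h$ be the linear form on $\RR\pi$ which is $0$ on $\pt$ and $1$ on $\pi\setminus\pt$.
Then $h\circ\Theta=-h$. We call $h(\eta)$ the height of an element of weight $\eta$. The
three terms in (\ref{Bi}) have heights $-1$, $1$, and $0$. So the component of lowest
height of $B_I$ is $(yt)_I$, and the above decomposition of $\Bc$ gives
\begin{equation}\label{Bzero}
 b\in\Bc\text{ has no component of negative height}\ \Longrightarrow\ b\in\cH .
\end{equation}
In particular $\Bc\cap\Tc=\Tt$.

Let $w_0'$ be the longest element of the Weyl group $W(\pt)$ of $\pt$. The map
$-w_0'\Theta$ preserves $h$, and it permutes the positive roots of height zero. Hence it
permutes all positive roots, and $w_0'\Theta\mu$ is antidominant for every $\mu\in P^+$.

\subsection{The theorem on invariants}
The center $Z(\Bc)$ lies in $\sum_{\mu\in P^+}(\adr U)\tau(2\mu)$ by
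\cite[Theorem 1.2]{Let08} and \cite[Theorem 4.10]{JL94}. By Lemma \ref{lfun} iv),
Theorem \ref{thmA} therefore applies to every $C\in Z(\Bc)$. Recall that
$(\gfrak,\gfrak^\theta)$ is irreducible if $\theta$ permutes the simple ideals of $\gfrak$
transitively.

\begin{theorem}\label{thmB}
Let $(\gfrak,\gfrak^\theta)$ be irreducible and let $C\in Z(\Bc)$ be nonscalar. Then
$V^{L(C)}=V^\Bc$ for every finite dimensional $U$-module $V$ of type one.
\end{theorem}

Kolb and Letzter constructed a basis $\{d_\mu\}$ of $Z(\Bc)$, indexed by a submonoid of
$P^+$, in which only $d_0$ is scalar \cite[Theorems 8.3, 8.5]{KL08}. The conjectures of
\cite{Kol08} assert that $V^{L(d_\mu)}=V^\Bc$ for $\mu\neq0$. Conjecture 1 assumes that
$\gfrak$ is simple and $\mu$ is minimal, and Conjecture 2 only assumes that the pair is
irreducible.

\begin{corollary}
Conjectures 1 and 2 of \cite{Kol08} hold. In particular they hold in the cases proved
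there, namely Conjecture 1 for $FII$ and Conjecture 2 for $\pt=\emptyset$.
\end{corollary}

\section{The proof of Theorem \ref{thmB}}\label{Proof}
Write $C=\sum_\mu l(J_\mu)$ and $L=L(C)$. As $C$ is not scalar, we can fix $\mu\ne0$ with
$J_\mu\ne0$. Put $J=J_\mu$ and $K=K(J)$. The entries of $K$ lie in $L\subseteq\Bc$.

\subsection{The solution $J$ is antitriangular}
Let $S$ be the set of pairs of weights $(\beta',\beta)$ with $1_{\beta'}J1_\beta\ne0$,
ordered componentwise. We call its maximal elements \emph{corners}. By (\ref{R}),
\begin{equation}\label{block}
 1_{\beta'}K1_\beta=\sum_{k,m}f_m\big(1_{\beta'+\eta_m}J1_{\beta+\eta_k}\big)e_k
 \ot f_k\tau(-\beta)e_m\tau(-\beta'-\eta_m).
\end{equation}
If $(\beta',\beta)$ is a corner, only the term $k=m=0$ survives. In that case
\begin{equation}\label{corner}
 1_{\beta'}K1_\beta=1_{\beta'}J1_\beta\ot\tau(-\beta-\beta'),
 \qquad\text{and so}\qquad\tau(-\beta-\beta')\in L .
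\end{equation}

\begin{lemma}\label{anti}
If $(\beta',\beta)\in S$ then $h(\beta+\beta')\le0$, with equality only if
$\beta'=\Theta\beta$. Equality holds for every corner.
\end{lemma}
\begin{pf}
Choose a corner $(\gamma',\gamma)\ge(\beta',\beta)$. By (\ref{corner}) and
$\Bc\cap\Tc=\Tt$, the weight $\gamma+\gamma'$ is fixed by $\Theta$. Hence
$h(\beta+\beta')\le h(\gamma+\gamma')=0$. In case of equality, $\beta+\beta'$ differs from
$\gamma+\gamma'$ by an element of $\Z\pt$, so $\Theta(\beta'+\beta)=\beta'+\beta$. On the
other hand $J$ commutes with $\Tt$ by (\ref{int}). Thus $\beta'-\beta$ is orthogonal to all
$\Theta$-fixed weights, that is, $\Theta(\beta'-\beta)=\beta-\beta'$. Subtracting the two
equations gives $\Theta\beta=\beta'$.
\end{pf}

Let $J^0=\sum_\beta1_{\Theta\beta}J1_\beta$ be the antidiagonal part of $J$. It is nonzero,
because corners exist.

\begin{lemma}\label{bij}
The map $J^0:V(\mu)\to V(\mu)$ is bijective.
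\end{lemma}
\begin{pf}
Give a map from $V(\mu)_\beta$ to $V(\mu)_{\beta'}$ the degree $h(\beta+\beta')$. By
Lemma~\ref{anti}, $J^0$ is the part of $J$ of degree zero, and all other parts have
negative degree. Multiplication by an element of height $a$ changes the degree by $a$ if it
is on the left, and by $-a$ if it is on the right. Take the degree zero part of (\ref{int})
for $b=m\in\cM$, and the degree one part for $b=B_i$. This gives
\begin{equation}\label{top}
 \sigma(m)J^0=J^0\sigma^{-1}(m),\qquad
 d_i\,\sigma\big(\thetatil(y_i)t_i\big)J^0=-J^0y_i .
\end{equation}
So $\ker J^0$ is stable under $U^-$. As $J^0\ne0$, the kernel cannot contain the highest
weight vector. Hence $\Theta\mu$ is a weight of the image $N$ of $J^0$.

The space $N$ is stable under $\Tc$. By (\ref{top}), the algebra
$\{u\in U\mid\sigma(u)N\subseteq N\}$ also contains $\cM$ and all $\thetatil(y_i)$. It
therefore contains the simple $\cM$-module $(\adr\cM)\thetatil(y_i)$, and with it
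$t_{p(i)}^{-1}x_{p(i)}$. Thus $N$ is stable under $\cM$ and under $U^+$.

Stability under $\cM$ shows that $w_0'\Theta\mu$ is a weight of $N$. A weight of $V(\mu)$
of the same length as $\mu$ lies in $W\mu$, and $w_0'\Theta\mu$ is antidominant, so it
equals $w_0\mu$. Hence $N$ contains the lowest weight vector, and $N=V(\mu)$.
\end{pf}

\noindent{\bf Remark:} For $\pt=\emptyset$, a bound like Lemma \ref{anti} and the
nonvanishing of certain antidiagonal coefficients appear in \cite[Section 5]{Kol08}. There
too the nonvanishing is obtained from invariance under the $B_i$. The antitriangular shape
is also visible in the universal K-matrix, which is a unipotent factor times torus and
braid group operators \cite{BW18}, \cite{BK19}.

\subsection{Finding enough corners}
\begin{proposition}\label{enough}
Let $\nu\in\RR\pi$ be nonzero with $(\nu,\alpha_j)\ge0$ for all $\alpha_j\in\pt$. Then there
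is a corner $(\Theta\beta,\beta)$ with $(\nu,\beta)>0$.
\end{proposition}
\begin{pf}
By Lemma \ref{bij}, the span of the weights of $V(\mu)$ is stable under $\Theta$. It is
also nonzero and $W$-stable, so it is all of $\RR\pi$ because the pair is irreducible.
The weights sum to zero, so some weight $\beta$ satisfies $(\nu,\beta)>0$. Choose $\beta$
maximal with this property. By Lemma \ref{bij} we have $(\Theta\beta,\beta)\in S$.

Suppose that $(\gamma',\gamma)\in S$ and $(\gamma',\gamma)\ge(\Theta\beta,\beta)$. By
Lemma \ref{anti},
\[
 0\ge h(\gamma+\gamma')=h(\gamma-\beta)+h(\gamma'-\Theta\beta).
\]
Both summands are nonnegative, so both vanish. Hence $\gamma'=\Theta\gamma$ and
$\gamma-\beta\in\N_0\pt$. Then $(\nu,\gamma)\ge(\nu,\beta)>0$, and maximality gives
$\gamma=\beta$.
\end{pf}

\subsection{Invariance under $\cH$}
The following lemma is the only further use of the centrality of $C$.

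\begin{lemma}\label{move}
Let $v\in V^L$ and $b\in\Bc$. Suppose that $\Delta(b)(1\ot v)=b'\ot v+t\ot v'$ for some
$b'\in\Bc$, $t\in\Tc$, and $v'\in V$. Then
\[
 \Delta(C)(1\ot v')=tCt^{-1}\ot v' .
\]
\end{lemma}
\begin{pf}
Apply $\Delta(C)\Delta(b)=\Delta(b)\Delta(C)$ to $1\ot v$ and use (\ref{inv}). The result is
\[
 Cb'\ot v+\Delta(C)(t\ot v')=b'C\ot v+tC\ot v' .
\]
Cancel $Cb'=b'C$ and multiply the first tensor factor by $t^{-1}$ on the right.
\end{pf}

\begin{proposition}\label{Hinv}
One has $V^L\subseteq V^\cH$.
\end{proposition}
\begin{pf}
Lemma \ref{move} applies to $b\in\Tt$, with $b'=0$ and $t=b$. It also applies to $b=x_j$
and $b=y_jt_j$ for $\alpha_j\in\pt$, with $b'=b$ and $t=t_j$. In each case $v'=bv$ and $t$
commutes with $C$. By (\ref{inv}), $V^L$ is therefore an $\cH$-submodule of $V$.

The group $\Tt$ acts diagonally on $V^L$, by characters
$\tau(\lambda)\mapsto q^{(\lambda,\nu)}$ with $\nu\in\RR\pi$ and $\Theta\nu=\nu$. The set
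of these $\nu$ is stable under $W(\pt)$. If it has a nonzero element, then it has one to
which Proposition \ref{enough} applies. For the resulting corner, the element
$\tau(-\beta-\Theta\beta)$ of $L$ has the eigenvalue $q^{-2(\nu,\beta)}\ne1$ on $V^L$, which
is absurd. So only $\nu=0$ occurs. For $\alpha_j\in\pt$ the elements $x_j$ and $y_j$ shift
$\nu$ by $\pm\alpha_j$, and hence they act on $V^L$ by zero.
\end{pf}

\subsection{Invariance under the $B_i$}
\begin{proposition}\label{Biinv}
If $v\in V^L$ and $\alpha_i\in\pi\setminus\pt$, then $B_iv=\vep(B_i)v$.
\end{proposition}
\begin{pf}
Put $v'=(B_i-s_i)v$, where $s_i=\vep(B_i)$. Proposition \ref{enough} with $\nu=-\alpha_i$
gives a corner $(\Theta\beta,\beta)$ with $(\alpha_i,\beta)\ne0$. We compute the action of
$\tau(-\beta-\Theta\beta)$ on $v'$ in two ways.

By (\ref{Bi}), conjugation by $\tau(\lambda)\in\Tt$ multiplies $B_i-s_i$ by
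$q^{-(\lambda,\alpha_i)}$. (If $s_i\ne0$, then $(\lambda,\alpha_i)=0$.) Since $v$ is
$\cH$-invariant by Proposition \ref{Hinv}, we get
\begin{equation}\label{first}
 \tau(-\beta-\Theta\beta)v'=q^{(\alpha_i,\Theta\beta+\beta)}v' .
\end{equation}

On the other hand, $\Delta B_i-t_i\ot B_i$ lies in $U\ot\cH$ by (\ref{DBi}), and
$\id\ot\vep$ maps it to $B_i-s_it_i$. The $\cH$-invariance of $v$ therefore gives
\[
 \Delta(B_i)(1\ot v)=B_i\ot v+t_i\ot v' .
\]
By Lemma \ref{move}, $\Delta(C)(1\ot v')=t_iCt_i^{-1}\ot v'$. By Lemma \ref{lfun} i)--iii),
the $\mu$-component of this equation is $K(1\ot v')=t_iJt_i^{-1}\ot v'$ in
$\End\,V(\mu)\ot V$. Its block at the corner $(\Theta\beta,\beta)$ is, by (\ref{corner}),
\begin{equation}\label{second}
 \tau(-\beta-\Theta\beta)v'=q^{(\alpha_i,\Theta\beta-\beta)}v' .
\end{equation}
As $(\alpha_i,\beta)\ne0$, the eigenvalues in (\ref{first}) and (\ref{second}) differ.
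Hence $v'=0$.
\end{pf}

Propositions \ref{Hinv} and \ref{Biinv} give $V^L\subseteq V^\Bc$. The reverse inclusion
holds because $L\subseteq\Bc$. This proves Theorem \ref{thmB}. $\blacksquare$

\medskip

\noindent{\bf Remark:} For $\pt=\emptyset$, the proof in \cite{Kol08} passes through the
statement that for each $i$ there is $t\in\Tt$ with $B_it\in L$. We did not need this, but
it can be read off (\ref{block}). Since the weights of $V(\mu)$ span $\RR\pi$, there is a
weight vector $w\in V(\mu)$ with $x_iw\ne0$. Call its weight $\beta-\alpha_i$. By
Lemma~\ref{bij} there is a functional $\phi$ on $V(\mu)_{\Theta\beta}$ with
$\phi(J^0x_iw)\ne0$. By Lemma~\ref{anti}, only the terms with $(\eta_k,\eta_m)$ equal to
$(\alpha_i,0)$, $(0,\alpha_{p(i)})$, or $(0,0)$ contribute to the entry of $K$ determined by
$\phi$ and $w$. So this entry is
\[
 \big(a\,y_it_i+a'\,\thetatil(y_i)t_i+a''t_i\big)\,t,\qquad
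 t=\tau(-\beta-\Theta\beta),\quad a\ne0 .
\]
By (\ref{Bzero}), its difference from $aB_it$ lies in the span of $\Tt$. As
$t_it\notin\Tt$, the difference is zero, and $B_it\in L$.

\end{document}
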